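# Equivariant Lagrangian Floer cohomology from words in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hendricks, Lipshitz and Sarkar on equivariant Lagrangian Floer cohomology for Lie group actions. One convex combination of Floer data defines all the higher continuation equations. Instead of choosing coherent perturbations, we use every word for which this formula is transverse. A cone argument shows that these words form a resolution.

## 1. Introduction

Let a Lie group $G$ act by symplectomorphisms on $(M,\omega)$, preserving Lagrangians $L_0$ and $L_1$. Let $\mathcal P$ be the space of paths from $L_0$ to $L_1$. We make the assumptions of [HLS20].

- **(H1)** Symplectic area and Maslov index vanish on loops in $\mathcal P$.
- **(H2)** Either $M$ is compact, or it is convex at infinity for a $G$-invariant compatible almost complex structure $I$ defined outside an invariant compact set. In the latter case the $L_i$ are compact, or $M$ has finite type and the $L_i$ are conical and disjoint at infinity.
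- **(H3)** Either $G$ is compact, or every $G$-twisted loop has Maslov index zero. A twisted loop is a strip from a Floer generator $x$ to a translate $gx$.

**Theorem** (Hendricks–Lipshitz–Sarkar). *Assume (H1)–(H3).*

1. *There is an equivariant Floer cohomology group $HF_G(L_0,L_1)$ over $R=\mathbb F_2$.*
2. *Given a $G$-orientation system, it is defined over any commutative ring $R$. Equivariant brane data determine such a system.*
3. *It is a module over $H^*(BG;R)$. This module is independent of auxiliary Floer data and is invariant under compactly supported equivariant Hamiltonian isotopies of the $L_i$.*
4. *There is a spectral sequence*
$$E_2^{p,q}=H^p\bigl(BG;HF^q(L_0,L_1;R)\bigr)\Longrightarrow HF_G^{p+q}(L_0,L_1).$$
*If $G$ is connected and $R$ is a field, then $E_2=H^*(BG;R)\otimes HF^*(L_0,L_1;R)$.*
5. *For finite $G$ and $R=\mathbb F_2$, the group agrees with that of [HLS16].*

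**Previous work.** Seidel and Smith [SS] treated involutions. They also outlined a coupling of Floer theory to Morse theory on $BG$, related to [Hut]. Finite groups were treated in [HLS16]. To our knowledge, [HLS20] contains the only proof of the whole theorem. It builds a smooth homotopy coherent nerve of $G$, lifts it inductively to an $\infty$-category of generic broken Floer data, and takes a homotopy colimit. Further inductive lifts prove invariance.

Later constructions use Borel spaces, for a single Lagrangian [KLZ] or for Hamiltonian actions of compact groups [Caz1]. The closest simplification is that of Cazassus [Caz2]. For compact $G$ and over $\mathbb F_2$, he counts flow trees coupled to strips and makes the Floer complex an $A_\infty$-module over the Morse complex of $G$. The identification of the resulting coefficient algebra with $H^*(BG)$ is deferred there.

**What is new.** The proof is new, and it rests on two observations.

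- Formula (2) below is automatically compatible with collisions and with breaking. Perturbations never have to be extended from the boundary of a parameter space.
- One generic label can be placed in front of any finite set of regular words (Lemma 2). Consequently the regular words form a resolution (Lemma 4).

We therefore need no higher categories, no inductive choice of perturbations and no relative transversality theorem. The complex contains all regular Floer data at once, so independence of these data needs no separate proof.

Several ingredients have antecedents. Formula (2) is modelled on Milnor's join [Mil]. Ordered points on a line parametrize equivariant operations in [Gan], and the use of all regular data at once appears in [AGV]. Coning from a point in general position is a classical device in group homology [Sus].

We quote standard nonequivariant Floer theory (§2.4 and §5) and the classical bar model of $BG$ (§4.2). For part (5) we also use the definition in [HLS16] and the fact that it is well defined. No result of [HLS20] is used. Our chain model differs from theirs, and we compare models only where the theorem requires it, in part (5).

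## 2. Ordinary Floer theory

### 2.1. Data

A *datum* is a pair $d=(H,\gamma)$. Here $H$ is a compactly supported function on $[0,1]\times M$, and $\gamma_t$ is a family of Riemannian metrics equal to $\omega(\cdot,I\cdot)$ outside a compact set.

Polar decomposition turns $\gamma_t$ into a compatible almost complex structure $J_t$. This operation is natural under symplectomorphisms, is pointwise a submersion, and recovers $J$ from $\omega(\cdot,J\cdot)$. We use metrics because the data then form a **convex** set $\mathcal D$, on which $G$ acts affinely. Smooth families of data are required to be standard outside a common compact set.

A path $d(s)$ in $\mathcal D$, constant near $\pm\infty$, defines the equation
$$\partial_su+J_{s,t}\bigl(\partial_tu-X_{H_{s,t}}(u)\bigr)=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1. \tag{1}$$
Write $D_u$ for its linearization. A datum is *regular* if its chords are nondegenerate and $D_u$ is onto for all its Floer trajectories. Regular data exist [FHS], and $G$ permutes them. Each has a finitely generated Floer chain complex $CF(d)$, with inputs at $s=-\infty$. A *generator* means a nondegenerate chord together with its Hamiltonian.

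Everything below splits over the $G$-orbits of components of $\mathcal P$. By part (4), an orbit that contains no chord of some Hamiltonian contributes zero. In [HLS20], hypothesis (H3) and the orientation system refer to one fixed Hamiltonian $H_0$, so we discard the orbits containing no chord of $H_0$. Likewise, if (H1) is assumed only for loops through constant paths, we discard the orbits containing no constant path.

### 2.2. Degrees

For generators $x,y$ in the same component of $\mathcal P$, let $\mu(x,y)$ be the index of a strip from $x$ to $y$. By (H1) it does not depend on the strip. It is additive and $G$-invariant.

It follows that $g\mapsto\mu(x,gx)$ is a locally constant homomorphism from the stabilizer of the component to $\mathbb Z$, independent of $x$ in that component. If $G$ is compact, so is this open subgroup, and the homomorphism vanishes. Otherwise it vanishes by (H3).

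Choose one generator $x_0$ in each orbit of components, and put $|x|=\mu(x,gx_0)$ for any $g$ for which this is defined. Then every strip from $x$ to $gy$ has index $|x|-|y|$. The degrees are canonical up to one shift on each orbit.

### 2.3. Orientations

Over $\mathbb F_2$, ignore all orientations and signs.

Let $\mathcal B(x,y)$ be the space of pairs $(g,u)$, where $u$ is a strip from $x$ to $gy$. The lines $\det D_u$ form a bundle over it. The path of data used to define $D_u$ is immaterial, by convexity. Concatenation
$$(g,u)(h,u')=(gh,\,u\#gu')$$
is covered by associative gluing isomorphisms $\det D_u\otimes\det D_{u'}\cong\det D_{u\#gu'}$ [FH].

A *$G$-orientation system* is an orientation of these bundles that is preserved by gluing. In [HLS20] the two factors are written in the opposite order. Multiplication by $(-1)^{k(k-1)/2}$ in index $k$ converts between the conventions.

A system given on the chords of $H_0$ extends to all generators. For every other generator $x$, choose an element of some $\mathcal B(x,x_0)$, with $x_0$ a chord of $H_0$, and orient its line. Concatenation with these elements gives homotopy equivalences
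$$\mathcal B(x,y)\longrightarrow\mathcal B(x,y_0)\longleftarrow\mathcal B(x_0,y_0),$$
along which we transport the orientation. Associativity shows that the result is preserved by gluing. Every extension arises in this way, so two extensions differ only by replacing some generators $x$ by $-x$.

### 2.4. The analysis we quote

Besides Fredholm theory, unique continuation and the Sard–Smale theorem, we use the following standard facts. See [Flo], [FHS], [KS, §5] and [Sei, §§8, 9, 11, 12].

**(F1) Confinement.** For each compact $Z_0\subset M$ there is a compact set containing all solutions of (1) whose data are standard outside $Z_0$. This is the role of (H2).

**(F2) Compactness.** Consider paths that vary only on a bounded number of intervals of bounded length. Suppose they converge smoothly, after translations, to a possibly broken path with regular data on its necks and ends. Then a sequence of solutions with bounded energy, confined images and no bubbling has a subsequence converging to a broken solution. The limit consists of one solution for each piece of the path and finitely many nonstationary Floer trajectories. Indices add and images converge.

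**(F3) Gluing.** Suppose a family of paths is obtained by joining two families along a constant regular neck of length $T\gg0$. An error is allowed if it vanishes on the neck and ends, is smooth in $e^{-T}$ and the other parameters, and vanishes at $e^{-T}=0$. Then each matching pair of transverse rigid solutions is the limit of exactly one end of the one-dimensional moduli space. On determinant lines, this gluing induces the linear gluing isomorphism. The same holds when a piece is a Floer trajectory.

**(F4) Continuation.** Continuation maps are independent of the path up to chain homotopy, and they compose up to chain homotopy. A constant path induces the identity.

Our data on necks and ends will have the form $g(z)d$, where $d$ is fixed and $z$ is a parameter. Locally in $z$, substitute $u(s,t)=h_z(s)u'(s,t)$ for a suitable path $h_z$ in $G$ that is constant on each neck and end. This makes those data independent of $z$ and preserves the boundary conditions. It only adds a zeroth-order term away from the necks and ends. Thus the usual statements, with fixed asymptotic data, apply.

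## 3. Words

A *label* is a smooth path $v:[0,1]\to\mathcal D$ whose endpoint $v(1)$ is regular. Put $CF(v)=CF(v(1))$. A *cube* is a smooth map $a:[0,1]^{|a|}\to G$. Cubes multiply by $(aa')(p,p')=a(p)a'(p')$.

A *word* is an alternating sequence of labels and cubes
$$w=v_0\,a_1\,v_1\cdots a_n\,v_n,\qquad n\ge0.$$
Its *subwords* are $w_{ij}=v_i\,a_{i+1}\cdots a_j\,v_j$. Its *faces* are obtained by restricting one cube to a facet, or by replacing some $a_iv_ia_{i+1}$ by the cube $a_ia_{i+1}$. Put $e_i=\sum_{j\le i}(|a_j|+1)$ and $|w|=e_n$. The parameter space
$$P_w=\{(s_1,p_1,\dots,s_n,p_n):\ s_1\le\dots\le s_n\text{ in }\mathbb R,\ \ p_i\in[0,1]^{|a_i|}\}$$
has dimension $|w|$. We orient it by the displayed order of coordinates.

Let $\rho(s)=\frac12\bigl(1+\tanh\frac{s}{1-s^2}\bigr)$ on $(-1,1)$, extended by $0$ on the left and $1$ on the right. With $s_0=-\infty$ and $s_{n+1}=+\infty$, put
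$$\lambda_i(s)=\rho(s-s_i)-\rho(s-s_{i+1}),\qquad g_i=a_1(p_1)\cdots a_i(p_i),\qquad g_0=1.$$
The $\lambda_i$ are nonnegative and sum to $1$. To each point of $P_w$ we attach the path of data
$$\boxed{\ d_w(s)=\sum_{i=0}^n\lambda_i(s)\;g_i\cdot v_i\bigl(\lambda_i(s)\bigr).\ } \tag{2}$$
Two properties can be read off the formula.

**(A) Faces.** The facets of $P_w$ are the spaces $P_{w'}$ for the faces $w'$ of $w$, and $d_w$ restricts to $d_{w'}$. Indeed, $s_i=s_{i+1}$ gives $\lambda_i=0$. The oriented boundary of $P_w$ is recorded by
$$bw=-\sum_{i=1}^n(-1)^{e_{i-1}}(\cdots\partial a_i\cdots)-\sum_{i=1}^{n-1}(-1)^{e_i}(\cdots v_{i-1}\,(a_ia_{i+1})\,v_{i+1}\cdots). \tag{3}$$

**(B) Splitting.** If $s_{i+1}-s_i\ge2$, then $d_w=d_{w_{0i}}$ for $s\le s_{i+1}-1$, and $d_w=g_i\,d_{w_{in}}$ for $s\ge s_i+1$. On the overlap, $d_w$ is the regular datum $g_iv_i(1)$.

Let $x$ and $y$ be generators of $CF(v_0)$ and $CF(v_n)$. Let $\widetilde{\mathcal M}(x,w,y)$ consist of pairs $(z,u)$, where $z\in\operatorname{int}P_w$ and $u$ solves (1) for the path (2), with limits $x$ and $g_ny$. For $n=0$, omit the stationary solutions. The group $\mathbb R$ acts freely by $u\mapsto u(\cdot+\tau,\cdot)$ and $s_i\mapsto s_i-\tau$. The quotient $\mathcal M(x,w,y)$ has expected dimension
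$$|x|+|w|-1-|y|.$$

Call $w$ *transverse* if all these spaces of expected dimension at most $1$ are cut out transversely. Call $w$ *regular* if $w$ and all words obtained from it by repeatedly taking faces and subwords are transverse.

**Lemma 1.** *The solutions for a fixed word have bounded energy and confined images, and no bubbling occurs. This holds uniformly under small perturbations of the labels supported in a fixed compact set and fixing their endpoints.*

*Proof.* By (H1) the action functional is single-valued on $\mathcal P$. The energy is the difference of the actions of $x$ and $g_ny$, up to the integral of $\partial_sH$ along $u$. The actions are bounded because cubes are compact. The function $\partial_sH$ is bounded and is supported over $n$ intervals of length $2$. This bounds the energy.

Confinement follows from (F1). A disc or sphere bubble would have positive area, and sweeping a path across it would give a loop in $\mathcal P$ contradicting (H1). ∎

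**Lemma 2 (general position).** *Let $w_1,\dots,w_N$ be regular words, $c_1,\dots,c_N$ cubes, and $d$ a regular datum. There is a label $v$ with $v(1)=d$ such that all the words $v\,c_j\,w_j$ are regular.*

*Proof.* We must make transverse finitely many words $v\,a_1v_1\cdots a_nv_n$ with $n\ge1$, in which only the first label is variable.

Start with the constant label $d$. By (F1), choose a compact set $Z$ whose interior contains all the solutions, including broken ones. Now take
$$v(\lambda)=d+(k(\lambda),0),$$
where $k$ ranges over a Floer $C_\varepsilon$ Banach space of functions on $[0,1]^2\times M$ that are supported over $Z$ and vanish at $\lambda=1$. For small $k$, all solutions still lie in $\operatorname{int}Z$, by Lemma 1 and (F2).

Normalize $s_1=0$. Then $k$ changes the Hamiltonian by $\lambda_0(s)\,k(\lambda_0(s))$, and $\lambda_0$ maps $(-1,1)$ diffeomorphically onto $(0,1)$. So we can vary the Hamiltonian freely near any point of $(-1,1)\times(0,1)\times\operatorname{int}Z$.

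Let $\eta$ be a nonzero element of the cokernel of $D_u$. By unique continuation, $\eta\ne0$ at some point of $(-1,1)\times(0,1)$. Choose a function $f$ on $M$ with $\langle\eta,JX_f(u)\rangle\ne0$ there, and multiply it by a small bump function on the strip. This variation pairs nontrivially with $\eta$. Hence the universal linearization is onto, and Sard–Smale gives the required $k$. ∎

At a transverse solution, $\det T\widetilde{\mathcal M}\cong\det D_u\otimes\det TP_w$. Orient $\widetilde{\mathcal M}(x,w,y)$ by $(-1)^{|w||y|}$ times the product orientation. Orient $\mathcal M$ by $\widetilde{\mathcal M}=\mathbb R\times\mathcal M$. For regular $w$, define, linearly in $x$ and $w$,
$$m(x,w)=\sum_{|y|=|x|+|w|-1}\#\mathcal M(x,w,y)\,y\ \in CF(v_n).$$
For $n=0$ this is the Floer differential.

**Lemma 3.** *These counts are finite. They vanish if some cube of $w$ is degenerate, that is, independent of one coordinate. Moreover,*
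$$\sum_{i=0}^n m\bigl(m(x,w_{0i}),w_{in}\bigr)+(-1)^{|x|}\,m(x,bw)=0. \tag{4}$$

*Proof.* By Lemma 1, (F2), (A) and (B), a sequence in $\mathcal M(x,w,y)$ has a subsequence converging to a chain of $k\ge1$ solutions. After translation by elements of $G$, these belong to iterated faces of consecutive subwords of $w$. Floer trajectories correspond to subwords of length zero.

Let $c$ be the total codimension of these faces. The expected dimensions of the pieces add up to $\dim\mathcal M-(k-1)-c$. Each is nonnegative because $w$ is regular. Therefore
$$(k-1)+c\le\dim\mathcal M.$$

In dimension zero, this shows that $\mathcal M$ is finite. If a cube is degenerate, its unused coordinate can be varied freely, so $\mathcal M$ is empty.

In dimension one, the only limits outside $\mathcal M$ are rigid solutions on a facet and rigid pairs with one break. Each is the limit of exactly one end, by the implicit function theorem and (F3) respectively. It remains to find their boundary signs.

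*A break.* Suppose the break is at $x'$, with subwords $w'=w_{0i}$ and $w''=w_{in}$. Moving $\det D_{u''}$ past $\det TP_{w'}$ costs $(-1)^{|w'|(|x'|-|y|)}$, and
$$|w'||x'|+|w''||y|+|w'|(|x'|-|y|)\equiv|w||y|\pmod2.$$
So gluing $\widetilde{\mathcal M}(x,w',x')\times\widetilde{\mathcal M}(x',w'',y)$ into $\widetilde{\mathcal M}(x,w,y)$ preserves orientation. Translating both pieces generates the $\mathbb R$-action. Translating only the second piece shortens the neck, so it points inward. The boundary sign is therefore minus the product of the signs of the pieces.

*A facet.* Moving the outward normal past $\det D_u$ costs $(-1)^{|x|-|y|}$. The orientation prefactors of $w$ and its face differ by $(-1)^{|y|}$. Moving the normal past $\mathbb R$ costs $-1$. The boundary sign is therefore $-(-1)^{|x|}$ times the sign in $m(x,bw)$.

The signed count of boundary points is zero, which is (4). ∎

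## 4. The complex and its properties

### 4.1. Definition and invariance

Let $A$ be the dg algebra of smooth cubical chains on $G$ over $R$, modulo degenerate cubes. Let $\epsilon:A\to R$ send $0$-cubes to $1$ and all other cubes to $0$. Let $W$ be the free $R$-module on all regular words, modulo words containing a degenerate cube. Put
$$\delta w=bw+(-1)^{|w|-1}\epsilon(a_n)\,w_{0,n-1},$$
with $\delta w=0$ when $n=0$. This is the usual one-sided bar differential. Since $A$ is a dg algebra and $\epsilon$ is a dg algebra map, $\delta^2=0$. By (3), the deconcatenation $\Delta w=\sum_iw_{0i}\otimes w_{in}$ satisfies
$$\Delta\delta=(b\otimes1+1\otimes\delta)\Delta, \tag{5}$$
with the Koszul sign rule.

Define $C=\bigoplus_wCF(v_0)\otimes w$, where $w$ runs over the basis of $W$, and set
$$\partial(x\otimes w)=\sum_{i=0}^nm(x,w_{0i})\otimes w_{in}+(-1)^{|x|}\,x\otimes\delta w. \tag{6}$$
Expand $\partial^2(x\otimes w)$ using (5). The terms $m(x,w_{0j})\otimes\delta w_{jn}$ cancel in pairs. What remains is the sum over $j$ of the left side of (4) for $w_{0j}$, tensored with $w_{jn}$. Hence $\partial^2=0$.

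**Definition.** $HF_G(L_0,L_1)=H^*(\operatorname{Hom}_R(C,R))$.

No Floer data have been chosen. This proves part (1) and the first assertion of part (2).

For Hamiltonian invariance, let $\phi_t$ and $\psi_t$ be compactly supported Hamiltonian isotopies commuting with $G$. Put $\theta_t=\phi_{1-t}\psi_t$. Normalize its Hamiltonian $\Theta_t$ to have compact support, and mean zero on closed components of $M$. Then $\Theta_t$ is $G$-invariant.

The substitution $u(s,t)\mapsto\theta_t(u(s,t))$ carries strips for $(L_0,L_1)$ to strips for $(\phi_1L_0,\psi_1L_1)$. It transforms data by
$$(H_t,\gamma_t)\longmapsto(\Theta_t+H_t\circ\theta_t^{-1},\ \theta_{t*}\gamma_t).$$
This bijection is affine and equivariant, so it preserves (2). With degrees and orientations transported, it identifies the two complexes. It leaves cubes unchanged, so it also respects the module structure defined next.

### 4.2. The module structure

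Let $B$ be the unnormalized bar construction of $A$. It is spanned by unlabelled words $w=[a_1|\cdots|a_n]$, with differential $\delta w-\epsilon(a_1)[a_2|\cdots|a_n]$ and coproduct $\Delta$.

We quote the classical bar model of $BG$ [GM; FHT, §6]. The dg coalgebra $B$ is weakly equivalent to $C_*(BG;R)$. For a right $G$-space $X$, the bar complex $B(C_*X,A,R)$ is naturally quasi-isomorphic to $C_*(X\times_GEG;R)$. Smooth cubical chains may be used here because triangulation is a multiplicative quasi-isomorphism to normalized singular chains.

Taking $X=\pi_0G$ gives the chains on the universal cover of $BG$. Thus
$$H^*(\operatorname{Hom}(B,R))\cong H^*(BG;R)\ \text{ as rings},\qquad\operatorname{Ext}_A^*(R,N)\cong H^*(BG;N) \tag{7}$$
for every $R[\pi_0G]$-module $N$.

Now consider the map
$$C\to C\otimes B,\qquad x\otimes w\mapsto\sum_{i=0}^n(x\otimes w_{0i})\otimes[a_{i+1}|\cdots|a_n].$$
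It is coassociative and counital. By (5), it commutes with the differentials except possibly for terms in which $\epsilon$ is applied to a letter next to the cut. Each such term occurs twice with opposite signs: once from the last letter of the first factor, and once from the first letter of the second. So it is a chain map. Dualizing and using (7) completes part (3).

### 4.3. Regular words form a resolution

Make $Q=A\otimes W$ a left dg $A$-module with the bar differential
$$\partial(c\otimes w)=\partial c\otimes w+(-1)^{|c|}\bigl(c\otimes\delta w-ca_1\otimes w_{1n}\bigr), \tag{8}$$
omitting the last term when $n=0$. The filtration by $|w|$ has free subquotients, so $Q$ is semifree. Define a chain map $\pi:Q\to R$ by $\pi(c\otimes v_0)=\epsilon(c)$, and by zero on longer words.

**Lemma 4.** *The map $\pi$ is a quasi-isomorphism.*

*Proof.* It is onto in homology because each $1\otimes v$ is a cycle.

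Let $\xi$ be a cycle. It is a finite sum, so Lemma 2 gives a label $v$ such that $v\,c\,w$ is regular for every term $c\otimes w$ of $\xi$. The elements $c\otimes w$ with this property span a subcomplex, because regularity passes to faces and subwords. On this subcomplex define
$$h(c\otimes w)=-1\otimes v\,c\,w\ \in Q.$$
By (8), $\partial h(c\otimes w)=c\otimes w-1\otimes\delta(vcw)$. For $n\ge1$, formula (3) gives
$$\delta(vcw)=-v(\partial c)w+(-1)^{|c|}\,v(ca_1)w_{1n}-(-1)^{|c|}\,v\,c\,\delta w,$$
and so $1\otimes\delta(vcw)=h\partial(c\otimes w)$. For $n=0$ we have instead $\delta(vcv_0)=-v(\partial c)v_0+\epsilon(c)v$. Together these give
$$\xi=\partial h\xi+\pi(\xi)\,(1\otimes v).$$
Hence $\pi$ is injective in homology. ∎

### 4.4. The spectral sequence

For a regular word $v\,g\,v'$ with $g$ a $0$-cube, our orientation convention gives
$$m(x,vgv')=-(-1)^{|x|}\,\kappa_g(x).$$
Here $\kappa_g$ is the continuation map from $v(1)$ to $gv'(1)$, followed by $g^{-1}$. The minus sign appears because the $\mathbb R$-action decreases $s_1$.

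Use (F4) to identify the cohomologies of all the complexes $CF(v)$ with $HF^*=HF^*(L_0,L_1;R)$. Again by (F4), the duals of the maps $\kappa_g$ define a left action of $G$ on $HF^*$. The action factors through $\pi_0G$: apply (4) to a regular word $v\,a\,v'$ in which $a$ is a given path in $G$. Such a word exists by Lemma 2.

Filter $K=\operatorname{Hom}(C,R)$ by letting $F^pK$ consist of the cochains that vanish on words of degree less than $p$. The part of (6) that preserves $|w|$ is the Floer differential. Hence
$$E_1^{*,q}=\operatorname{Hom}_R(W,HF^q)=\operatorname{Hom}_A(Q,HF^q).$$
The part of (6) that lowers $|w|$ by one is
$$(-1)^{|x|}\bigl(x\otimes\delta w-\kappa_{a_1}(x)\otimes w_{1n}\bigr),$$
where the last term occurs only if $|a_1|=0$. Comparing with (8), we see that $d_1$ is, up to sign, the differential of $\operatorname{Hom}_A(Q,HF^q)$. Lemma 4 and (7) now give
$$E_2^{p,q}=\operatorname{Ext}_A^p(R,HF^q)=H^p(BG;HF^q).$$

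The filtration is complete, $F^0K=K$, and $E_1$ has only finitely many nonzero rows. Successive approximation therefore shows that $H^j(F^pK)=0$ for fixed $j$ and large $p$. So the spectral sequence converges to $H^*(K)$, with a finite filtration in each degree.

If $G$ is connected, the coefficient system is trivial. Over a field, $HF^*$ is finite-dimensional, so $E_2$ is the stated tensor product. This proves part (4).

The argument also gives the following principle.

**Comparison principle.** *A filtered chain map between complexes of this form induces an isomorphism on cohomology if its map on $E_1$ is induced by a map of semifree resolutions of $R$.*

Indeed, such a map is an isomorphism on $E_2$. For example, Lemma 2 shows that one may use only the labels ending at a single regular datum.

## 5. Brane data

Equivariant brane data, as defined in [HLS20] following Cho and Hong [CH], consist of the following.

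- An invariant squared phase map on $M$ and invariant gradings of the $L_i$.
- Pin structures on the connected Lagrangians $L_i$, whose isomorphism classes are invariant.
- An isomorphism $\widetilde G_0\cong\widetilde G_1$ of central extensions of $G$ by $\mathbb Z/2$. Here $\widetilde G_i$ is the group of lifts of elements of $G$ to the Pin structure of $L_i$.

We use the following nonequivariant construction [Sei, §§11, 12]. Gradings and Pin structures give a line $o(x)$ for each generator, naturally and continuously in families. It is defined using a path of graded Lagrangian subspaces from $TL_0$ to $TL_1$ along $x$, with a Pin structure extending those at the endpoints. For a strip $u$ from $x$ to $y$ there is an isomorphism $\det D_u\otimes o(y)\cong o(x)$, compatible with gluing. All isomorphisms are taken up to positive scalars.

The group $\widetilde G=\widetilde G_0\cong\widetilde G_1$ acts on all these structures. It therefore acts continuously on the lines, by maps $o(x)\to o(gx)$. Its central element acts by $-1$ on both Pin structures. This extends to the automorphism $-1$ along the whole path defining $o(x)$, so it acts trivially on $o(x)$. The action thus descends to $G$.

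Orient each $o(x)$ arbitrarily. For $(g,u)\in\mathcal B(x,y)$, orient $\det D_u$ by
$$\det D_u\otimes o(y)\xrightarrow{\,1\otimes g\,}\det D_u\otimes o(gy)\longrightarrow o(x).$$
These orientations are continuous in $(g,u)$. Gluing preserves them, because the first arrow comes from a group action and the second is natural and compatible with gluing. This completes part (2).

## 6. Finite groups

Let $G$ be finite and $R=\mathbb F_2$. Only $0$-cubes are nondegenerate, so $A=\mathbb F_2[G]$. Assume first that $L_0\pitchfork L_1$, and fix a regular datum $d=(0,\gamma)$.

We recall the definition in [HLS16, §3]. A *diagram* assigns to each $(a_1,\dots,a_n)\in G^n$ a family of possibly broken paths of almost complex structures from that of $d$ to that of $g_nd$. The family is parametrized by $(t_1,\dots,t_{n-1})\in[0,1]^{n-1}$. Paths are taken up to translation and omission of constant pieces. The requirements are as follows.

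- At $t_i=1$, the letters $a_i$ and $a_{i+1}$ are multiplied.
- At $t_i=0$, the path breaks into the path for $(a_1,\dots,a_i)$ and the $g_i$-translate of the path for $(a_{i+1},\dots,a_n)$.
- A letter $a_i=1$ may be omitted, replacing $(t_{i-1},t_i)$ by $t_{i-1}t_i$. For $i=1$ or $n$, the adjacent coordinate is forgotten.

For a generic diagram, counting rigid strips defines operations $m$. The homotopy colimit of [HLS16], divided by $G$, is the complex $C^{\mathrm{HLS}}$ given by (6) on unlabelled words, modulo words containing the letter $1$. Its cohomology is their equivariant Floer cohomology, and they prove that it is independent of the generic diagram. So it suffices to treat one diagram, which we write down explicitly.

**Step 1: a diagram.** Let $\Sigma\subset\mathbb R^G$ be the simplex with vertices $[g]$, $g\in G$. Choose a smooth equivariant map $\Phi:\Sigma\times[0,\infty)\to\mathcal D$ with zero Hamiltonian part and with $\Phi([1],r)=d$ for all $r$. One example is $\Phi(\ell,r)=\sum_g\ell_g\,gd$. Put
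$$\ell(s)=\sum_i\lambda_i(s)[g_i],\qquad r(s)=\int_{-\infty}^se^{\sigma-s}|\ell'(\sigma)|^2\,d\sigma,\qquad F(s)=\Phi(\ell(s),r(s)),$$
and use the coordinates $t_i=e^{s_i-s_{i+1}}$.

The path $F$ depends only on the curve $\ell$. This gives the first and third requirements.

If $s_{i+1}-s_i\ge2$, then $F=g_id$ on the neck. Before the neck, $F$ is the path for $(a_1,\dots,a_i)$. After the neck, it is the translated path for $(a_{i+1},\dots,a_n)$, except that $r$ has the extra term
$$t_i\,e^{s_{i+1}-s}\int_{-\infty}^{s_i+1}e^{\sigma-s_i}|\ell'(\sigma)|^2\,d\sigma.$$
This is an error of the kind allowed in (F3), and it vanishes at $t_i=0$. So the second requirement holds too.

**Step 2: the diagram is transverse for generic $\Phi$.** The degrees in $CF(d)$ are bounded, so only finitely many words have moduli spaces of expected dimension at most $1$. As in Lemma 2, we use small perturbations supported over a large compact set. It suffices to show that the universal linearization is onto at each solution $u$.

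If $\ell$ is constant, then $D_u$ is onto because $d$ is regular. If $u$ is constant, then $D_u$ has index zero and is injective by the linear energy identity, so it is onto.

Otherwise, let $\sigma_0$ be the time at which $\ell$ first leaves $[1]$. Just after $\sigma_0$, the curve $\ell$ moves with nonzero speed along an edge of $\Sigma$, and $r(s)\to0$ as $s\downarrow\sigma_0$. On each interval $[\sigma_0+\varepsilon,s_n+1]$, the function $r$ has a positive lower bound. Outside $[\sigma_0,s_n+1]$, the point $\ell(s)$ is a vertex.

Consequently, for every $s_*$ slightly larger than $\sigma_0$, the $G$-orbit of $(\ell(s_*),r(s_*))$ is free, and the curve $(\ell,r)$ meets it only at $s_*$. By varying $\Phi$ equivariantly near this orbit, we can vary $F$ arbitrarily near $s_*$ and nowhere else.

Let $\eta\ne0$ lie in the cokernel of $D_u$. By unique continuation we can choose $(s_*,t)$ where both $\eta$ and $\partial_tu$ are nonzero. A variation of $J$ supported near this point pairs nontrivially with $\eta$. Sard–Smale now applies. Fix a generic $\Phi$.

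**Step 3: comparison.** Allow one additional label $\star$, with $CF(\star)=CF(d)$. Whenever $v_i=\star$, replace $g_i\,v_i(\lambda_i(s))$ in (2) by $F(s)$. Here $F$ is computed from all the letters of the word, ignoring its labels.

Property (A) still holds. Property (B) holds up to the error allowed in (F3). Lemmas 1–4 therefore hold with the same proofs, the new first label in Lemma 2 being an ordinary one. Let $C^+$ be the resulting complex. It contains $C$.

If every label of a word is $\star$, then its path is $\sum_i\lambda_iF=F$. All such words are regular by Step 2, and they span a subcomplex $C^\star\subset C^+$.

In $C^\star$ we have $m(x,[1])=x$. Also $m$ vanishes on longer words with a letter $a_i=1$, because the equation is then independent of $s_i$. Hence the words containing $1$ span a subcomplex, and the quotient is $C^{\mathrm{HLS}}$. We obtain filtered chain maps
$$C\hookrightarrow C^+\hookleftarrow C^\star\twoheadrightarrow C^{\mathrm{HLS}}.$$

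On $E_1$, they come from maps between free resolutions of $\mathbb F_2$. The first two resolutions are supplied by Lemma 4. The last two are the unnormalized and normalized bar resolutions. By the comparison principle, all three maps induce isomorphisms on cohomology. They commute with deconcatenation, so the isomorphisms are $H^*(BG)$-linear.

**Nontransverse Lagrangians.** In this case the diagrams also carry Hamiltonians [HLS16, §3.6]. Take a regular datum $d=(H,\gamma)$ and let $\Phi$ have a Hamiltonian part. If the Hamiltonian enters as in (1), vary it in Step 2 as in Lemma 2. Nothing else changes.

The Hamiltonian may instead enter through the moving boundary condition $u(s,0)\in\varphi^1_{H_s}(L_0)$, as in [HLS20]. This convention needs two adjustments.

First, we exclude constant solutions when $\ell$ is nonconstant. The derivative of $H'\mapsto(\varphi^1_{H'})^{-1}(x)$ is onto at $H'=0$. Taking $H$ small, it is therefore onto at $H$ for each $x$ in the finite set $\varphi^1_H(L_0)\cap L_1$. So there is a function $k$ such that $\varphi^1_{H+\tau k}(L_0)$ misses this set for all small $\tau>0$. Choose the Hamiltonian part of $\Phi$ to be $H+(1-\ell_1)k$ near the vertex $[1]$, and extend it equivariantly. A constant strip now violates the boundary condition just after $\sigma_0$. Step 2 then applies, varying only the metric.

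Second, the substitution $u\mapsto\varphi^t_{H_s}(\varphi^1_{H_s})^{-1}u$ turns the moving boundary problem into one with fixed boundary conditions. The new equation is (1) with $\partial_su$ replaced by $\partial_su-X_E$, where $E$ is a compactly supported Hamiltonian that vanishes on necks and ends. Triples $(E,H,\gamma)$ again form a convex $G$-set, and $E$ contributes only bounded terms to the energy. Step 3 therefore applies, with $E=0$ for ordinary labels.

This proves part (5) and completes the proof of the theorem. ∎
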